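\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\sel}{\mathcal S}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\M}{\mathcal M}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Poles of $L$-functions: order $m$ and degree near $m$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
If a function $F$ in the Selberg class satisfies the Riemann hypothesis and has a pole of order $m$, we show that either $F=\zeta^m$ or the degree of $F$ is at least $m+c_m$, where $c_m>0$ depends only on $m$. If $F$ also satisfies Selberg's Conjecture A, the bound becomes $\sqrt{m^2+1}$. We also characterise the powers of Dirichlet $L$-functions. The gamma factor and the conductor are arbitrary, and no twisted functional equations are assumed.
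\end{abstract}

\maketitle

\section{Introduction}

Let $\sel$ denote the Selberg class (see Section \ref{secdef}). For $F(s)=\sum_n a(n)n^{-s}$ in $\sel$, let $d_F$ be its degree. We say that $F$ \emph{satisfies RH} if it has no zero in $\re(s)>1/2$.

\begin{theorem}\label{main}
For each integer $m\ge1$ there is a constant $c_m>0$ with the following property. If $F\in\sel$ satisfies RH and has a pole of order $m$ at $s=1$, then either $F=\zeta^m$ or $d_F\ge m+c_m$.
\end{theorem}

In particular, such an $F$ has degree $m$ only if $F=\zeta^m$, and its degree never lies in $(m,m+c_m)$. RH is assumed for $F$ alone, and not for $\zeta$.

The gap can be made explicit when the coefficients are more regular. Put
\[
s_m=\frac12-\frac m{2\pi}\sin\frac\pi m .
\]

\begin{theorem}\label{explicit}
Let $F$ be as in Theorem \ref{main}, with $\sum_p|a(p)-m|^2/p<\infty$. Then either $F=\zeta^m$ or $d_F\ge m+ms_m/(1+s_m)$.
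\end{theorem}

Selberg's Conjecture A \cite{Se} asserts that $\sum_{p\le x}|a(p)|^2/p=n_F\log\log x+O(1)$ for an integer $n_F$.

\begin{corollary}\label{conjA}
Let $F$ be as in Theorem \ref{main}, and suppose that $F$ satisfies Conjecture A. Then either $F=\zeta^m$ or $d_F\ge\sqrt{m^2+1}$.
\end{corollary}

For a double pole, this excludes every degree in $(2,\sqrt5)$.

The case $d_F\le m$ of these statements follows from the next theorem, which needs no pole. Here $\sel'\supset\sel$ is a class, defined in Section \ref{secdef}, in which the Ramanujan hypothesis is dropped.

\begin{theorem}\label{twisted}
Let $F\in\sel'$ have degree $d>0$ and satisfy RH. Suppose that, for a primitive Dirichlet character $\chi$ and some $\tau,C\in\R$,
\begin{equation}\label{hyp}
\re\sum_p\frac{a(p)\bar\chi(p)p^{i\tau}\log p}{p^{\sigma}}\ge\frac d{\sigma-1}-C\qquad(1<\sigma\le2).
\end{equation}
Then $d$ is an integer and $F(s)=L(s+i\tau,\chi)^d$.
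\end{theorem}

The problem of recognising $\zeta$ from its functional equation goes back to Hamburger \cite{Ha}. For $F\in\sel$ with a pole of order $m$, the analogue of Dedekind's conjecture predicts that $F/\zeta^m$ is entire. Conrey and Ghosh \cite{CG} deduced this from Selberg's orthonormality conjectures. They also proved that $d_F\ge1$ unless $F=1$. Kaczorowski and Perelli classified the functions of degree $1$ in \cite{KP1} and excluded $1<d_F<2$ in \cite{KP2}. The earlier result closest to ours is their theorem \cite{KP3} that $\zeta^2$ is the only element of $\sel$ of degree $2$ and conductor $1$ that has a pole. These classification theorems do not need RH, but they stop at degree $2$. At the price of RH, Theorem \ref{main} treats every $m$ and every conductor, and it excludes an interval of degrees above each integer.

We do not prove the divisibility conjecture in general. Nor do we reach the value $c_m=1$ that it suggests. Our argument compares $F^{1/m}$ with $\zeta$, and it loses precision as $m$ grows.

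\section{The plan of the proof and of the paper}

Section \ref{secdef} contains the definitions and the explicit formula. Section \ref{secms} gives a preliminary mean square bound for the $a(p)$. It is obtained by summing the squared modulus of a Dirichlet polynomial over the zeros, as Montgomery and Odlyzko \cite{MO} and Conrey, Ghosh and Gonek \cite{CGG} did in their work on gaps between zeros. Section \ref{secmv} computes mean values with respect to the weight $|L(1/2+it,\chi)|^2$.

Theorem \ref{twisted} is proved in Section \ref{seceq}. We compare the explicit formulas for $F$ and $L(s,\chi)$, using non-negative test functions that vanish at the zeros of $L(s,\chi)$. For $\zeta$, such functions lie in the radical of Weil's quadratic form. Their role was stressed by Connes and Consani \cite{CC}, who also observed numerically how sensitive Weil positivity is to the term of a single prime. We multiply the test function by an arbitrary non-negative polynomial in finitely many $p^{\pm it}$. The resulting bound does not depend on the primes chosen, and this forces the Euler factors of $F$ and $L(s,\chi)^d$ to agree.

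For $d_F=m+\delta$ with $\delta>0$ small, we work with $G=F^{1/m}$, as in Heath-Brown's treatment of fractional moments \cite{HB}. In Sections \ref{secroot} and \ref{secgap} we show that $G$ is close in mean square on the critical line to $\zeta E$, for a short Dirichlet polynomial $E$. The functional equation determines the argument of $G$ modulo $\pi/m$, and the argument of $\zeta E$ cannot follow it. To construct $E$ we truncate exponentials over blocks of primes, a device of Harper \cite{Har} and of Radziwi\l\l\ and Soundararajan \cite{RS}.

\section{Two classes of Dirichlet series and the explicit formula}\label{secdef}

The class $\sel$ consists of the functions $F$ with the following properties.
\begin{enumerate}
\item[(S1)] $F(s)=\sum_n a(n)n^{-s}$ converges absolutely for $\re(s)>1$.
\item[(S2)] $(s-1)^kF(s)$ is entire of finite order for some integer $k\ge0$.
\item[(S3)] There is a function $\gamma(s)=Q^s\prod_j\Gamma(\lambda_js+\mu_j)$, with $Q,\lambda_j>0$ and $\re\mu_j\ge0$, such that $\Phi=\gamma F$ satisfies $\Phi(s)=\omega\overline{\Phi(1-\bar s)}$ with $|\omega|=1$.
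\item[(S4)] $\log F(s)=\sum_n b(n)n^{-s}$, where $b$ is supported on prime powers and $b(n)\ll n^\theta$ for some $\theta<1/2$.
\item[(S5)] $a(n)\ll_\epsilon n^\epsilon$ for every $\epsilon>0$.
\end{enumerate}
The degree is $d_F=2\sum_j\lambda_j$. The class $\sel'$ is obtained by omitting (S5), and by allowing in (S2) any polynomial with all its zeros on $\re(s)=1$ in place of $(s-1)^k$. It is stable under vertical shifts.

Let $F\in\sel'$ and put $\Lambda_F(n)=b(n)\log n$. Then $b(p)=a(p)$, and (S4) gives
\begin{equation}\label{powers}
\sum_p\sum_{j\ge2}|\Lambda_F(p^j)|p^{-j}<\infty .
\end{equation}
By the Phragm\'en--Lindel\"of principle, $F$ grows polynomially in vertical strips and $\Phi$ has order at most $1$.

Put $\Omega_F(t)=2\re(\gamma'/\gamma)(1/2+it)$. Stirling's formula gives
\begin{equation}\label{stirling}
\Omega_F(t)=d_F\log|t|+C_F+O(1/|t|)\qquad(|t|\ge1),
\end{equation}
and this expansion may be differentiated. By (S3), there is a smooth real function $\vartheta_F$ with $\vartheta_F'=\Omega_F/2$ such that
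\begin{equation}\label{phase}
e^{i\vartheta_F(t)}F(\tfrac12+it)\in\R,\qquad -\re\frac{F'}F(\tfrac12+it)=\tfrac12\Omega_F(t).
\end{equation}
The second relation holds away from the zeros.

Write $\hat h(y)=\int_\R h(t)y^{-it}\,dt$. Suppose that $h$ is holomorphic and $O((1+|t|)^{-2})$ in $|\im t|\le3/2$, and real on $\R$. Weil's explicit formula is
\begin{equation}\label{ef}
2\pi\sum_{x\in\C}\operatorname{ord}_{1/2+ix}(\Phi)\,h(x)=\int_\R h\,\Omega_F\,dt-2\re\sum_n\frac{\Lambda_F(n)}{\sqrt n}\,\hat h(n).
\end{equation}
It follows in the usual way by integrating $h((s-\frac12)/i)\Phi'(s)/\Phi(s)$ around the strip $-1\le\re(s)\le2$ and using (S3). If $F$ satisfies RH, the only non-real $x$ on the left come from the finitely many poles, and they have $|\im x|=1/2$.

\section{A mean square bound at the primes}\label{secms}

\begin{lemma}\label{ms}
If $F\in\sel'$ has degree $d>0$ and satisfies RH, then
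\[
\sum_p|a(p)|^2p^{-1-\epsilon}\le d^2\log(1/\epsilon)+O(1)\qquad(0<\epsilon\le1).
\]
\end{lemma}

\begin{proof}
Write $\exp(d^{-1}\log F(s))=\sum_n f(n)n^{-s}$. Then $f$ is multiplicative, $f(p)=a(p)/d$, and $\Lambda_F*f=d\,f\log$. For $X\ge2$ put
\[
A(t)=\sum_{n\le X}\frac{f(n)}{n^{1/2+it}},\quad S(X)=\sum_{n\le X}\frac{|f(n)|^2}n,\quad S_1(X)=\sum_{n\le X}\frac{|f(n)|^2\log n}n .
\]
Let $w(x)=x^{-6}\sin^8(x/8)$ and $T=2X$. We apply \eqref{ef} to $h(t)=w(t/T)A(t)\overline{A(\bar t)}$.

The Fourier transforms of $w$ and $x^2w$ vanish outside $(-1,1)$. Also $|\log(n'/n)|\ge1/T$ whenever $n\le X$ and $n'\ne n$. So only diagonal terms survive on the right of \eqref{ef}. With $c=\int w$, the sum over prime powers equals
\[
cT\sum_{n\le X}(\Lambda_F*f)(n)\overline{f(n)}/n=cTd\,S_1(X).
\]
Since $\Omega_F(t)\le d\log T+O(1+t^2/T^2)$, we also have
\[
\int h\,\Omega_F\,dt\le cT(d\log X+O(1))S(X).
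\]
Each pole contributes $O(T^{-2}X^{3/2}S(X))$, by the Cauchy--Schwarz inequality. The zeros contribute a non-negative amount. Hence $2S_1(X)\le(\log X+C)S(X)$ for a constant $C$.

Let $I(u)=\int_0^uS(e^v)\,dv=uS(e^u)-S_1(e^u)$. We have shown that $2I(u)\ge(u-C)I'(u)$. Thus $I(u)/(u-C)^2$ is eventually non-increasing, and $S(e^u)\le I(2u)/u\ll u$. It follows that $\sum_n|f(n)|^2n^{-1-\epsilon}\ll1/\epsilon$. With $x_p=|f(p)|^2p^{-1-\epsilon}$, this gives
\[
\sum_p\log(1+x_p)\le\log(1/\epsilon)+O(1).
\]
Finally $\sum_px_p^2\ll\sum_p|f(p)|^2p^{2\theta-2}\ll1$, and the lemma follows.
\end{proof}

\section{Mean values weighted by a Dirichlet $L$-function}\label{secmv}

Let $\chi$ be a primitive character of conductor $q\ge1$, let $T$ be large, and put $\ell=\log T$. Fix a non-zero smooth function $v\ge0$ supported in $[1,2]$, and set
\[
W(t)=\frac{t^2+1/4}{T^2}\int_\R v(u/T)e^{-(t-u)^2}\,du,\qquad N=\int_\R W^2\,dt\asymp T .
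\]
The function $W$ is entire, is real on $\R$, and vanishes at $\pm i/2$. In the strip $|\im t|\le3/2$ we have $W^{(j)}\ll_jT^{-j}$. If also $\re t\notin[T/2,3T]$, then $W^{(j)}\ll_{j,k}(T+|t|)^{-k}$ for every $k$. For all $j$,
\begin{equation}\label{What}
\widehat W(e^x)\ll_j\frac{Te^{-x^2/5}}{(1+T|x|)^{j}},\qquad \widehat{W^2}(e^x)\ll_j\frac T{(1+T|x|)^{j}} .
\end{equation}
For a function $R$ on $\R$ we write
\[
\langle R\rangle=\frac q{\varphi(q)N\ell}\int_\R R(t)\,|L(\tfrac12+it,\chi)|^2W(t)^2\,dt .
\]

For a finite set $\Sigma$ of primes, consider the torus of points $z=(z_p)_{p\in\Sigma}$ with $|z_p|=1$. If $r=\prod_{p\in\Sigma} p^{j_p}$ is a positive rational number, put $z^r=\prod z_p^{j_p}$. We regard functions on the torus as functions of $t$ by taking $z_p=p^{-it}$.

Let $\nu_p$ be the Poisson measure of the point $w_p=\bar\chi(p)/\sqrt p$ of the unit disc, and let $\nu=\prod_p\nu_p$. For coprime $a,b$,
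\[
\int z^{a/b}\,d\nu=\kappa(a/b),\qquad\text{where }\ \kappa(a/b)=\frac{\bar\chi(a)\chi(b)}{\sqrt{ab}} .
\]

Fix a smooth real function $V$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Put $X=qT$. For $T/2\le t\le3T$,
\begin{equation}\label{afe}
L(\tfrac12+it,\chi)=\sum_n\chi(n)n^{-1/2-it}V(n/X)+O(T^{-20}).
\end{equation}
Indeed, Mellin inversion gives this with $X$ replaced by $2^kX\asymp T^{100}$. The difference consists of $O(\ell)$ smooth sums over ranges $M\le n\le4M$ with $M\ge X$. On these ranges $t/n<\pi/q$, so each sum is negligible by Poisson summation and integration by parts.

\begin{lemma}\label{mv}
Fix $B\ge1$. For coprime $a\ge1$ and $b\le B$,
\[
\ell\,\langle(a/b)^{-it}\rangle=\kappa(a/b)\log^+(T/a)+O_{B,q}\big(a^{-1/2}\min(1,T/a)^{1/2}\big).
\]
\end{lemma}

\begin{proof}
The integrand is the restriction to $\R$ of the entire function
\[
(a/b)^{-it}L(\tfrac12+it,\chi)L(\tfrac12-it,\bar\chi)W(t)^2 .
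\]
If $a>T^2$, move the contour to $\im t=-3/2$. The integral is then $O(T^{5/2}a^{-3/2})$, which suffices.

If $a\le T^2$, then by \eqref{afe} the integral is
\[
\sum_{k,n}\frac{\chi(k)\bar\chi(n)}{\sqrt{kn}}V(k/X)V(n/X)\,\widehat{W^2}\Big(\frac{ka}{nb}\Big)+O(T^{-10}).
\]
The terms with $ka=nb$ give
\[
N\kappa(a/b)\Big(\frac{\varphi(q)}q\log^+(T/a)+O(1)\Big),
\]
and there are none if $a>2X$. The terms with $ka/nb\notin[1/2,2]$ are negligible by \eqref{What}.

In the remaining terms $ka\le4BX$ and $n\asymp ka$. Writing $j=nb-ka$, we bound their sum by
\[
\sum_{k\le4BX/a}\ \sum_{j\ne0}\frac T{k\sqrt a}\Big(\frac{ka}{Tj}\Big)^2\ll\frac T{\sqrt a}.
\]
There are no such terms if $a>4BX$.
\end{proof}

For $\zeta$ we also use the smoothed form of a formula of Selberg (see \cite[\S9.23]{Ti} and \cite{Yo}). There is an absolute constant $c_0>0$ such that, for coprime $a,b\le T^{c_0}$,
\begin{multline}\label{selberg}
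\int_\R|\zeta(\tfrac12+it)|^2(a/b)^{-it}W^2\,dt\\
=\frac1{\sqrt{ab}}\int_\R\Big(\log\frac{|t|}{2\pi ab}+2\gamma_0\Big)W^2\,dt+O(T^{1-c_0}),
\end{multline}
where $\gamma_0$ is Euler's constant.

\section{The extremal case and the proof of Theorem \ref{twisted}}\label{seceq}

After a vertical shift we may assume that $\tau=0$. Write $L(s)=L(s,\chi)$ and $\eta=\Lambda_F-d\chi\Lambda$. By \eqref{hyp} and \eqref{powers}, there is a constant $C_0$ such that
\begin{equation}\label{hyp2}
\re\sum_n\eta(n)\bar\chi(n)n^{-1-\epsilon}\ge-C_0\qquad(0<\epsilon\le1).
\end{equation}
Integrating in $\epsilon$ shows that $\re\sum_p(a(p)-d\chi(p))\bar\chi(p)p^{-1-\epsilon}$ is bounded below. Since
\[
|a-d\chi|^2=|a|^2-d^2|\chi|^2-2d\re\big((a-d\chi)\bar\chi\big),
\]
Lemma \ref{ms} gives $\sum_p|a(p)-d\chi(p)|^2/p<\infty$. By the Cauchy--Schwarz inequality and \eqref{powers}, we get $\sum_{n\le x}|\eta(n)|/n=o(\log x)$. Hence
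\begin{equation}\label{small}
\sum_n\frac{|\eta(n)|}n\min(1,T/n)^{1/2}=o(\ell).
\end{equation}

For each prime $p$, put
\[
H_p(z)=\sum_{j\ge1}\eta(p^j)p^{-j/2}z^j,\qquad A_p=\max_{|z|\le1}\re H_p(z)\ge0 .
\]
By (S4), $H_p$ is holomorphic on a neighbourhood of the closed unit disc.

\begin{proposition}\label{summable}
We have $\sum_pA_p<\infty$.
\end{proposition}

\begin{proof}
Fix a finite set $\Sigma$ of primes. Let $R=\sum_rc_rz^r$ be a non-negative trigonometric polynomial on the corresponding torus, with $\int R\,d\nu=1$. Define the entire function
\[
h(t)=\frac q{\varphi(q)N}\,W(t)^2L(\tfrac12+it,\chi)L(\tfrac12-it,\bar\chi)\sum_rc_rr^{-it}.
\]
It is non-negative on $\R$. It vanishes whenever $1/2+it$ is a non-trivial zero of $L$, whether or not that zero lies on the critical line. At any fixed point it is $O(1)$.

Subtract $d$ times the formula \eqref{ef} for $L$ from the formula for $F$. By \eqref{stirling}, the number $C_1=\sup(\Omega_F-d\Omega_L)$ is finite, and we obtain
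\begin{equation}\label{ineq}
2\re\sum_n\frac{\eta(n)}{\sqrt n}\hat h(n)\le C_1\hat h(1)+O(1).
\end{equation}
Lemma \ref{mv} gives
\[
\hat h(n)=\log^+(T/n)\sum_rc_r\kappa(nr)+O_R\big(n^{-1/2}\min(1,T/n)^{1/2}\big).
\]
For $n=1$ the sum over $r$ is $1$. For $n=p^j$ it is $w_p^j$ if $p\notin\Sigma$, and $\int z_p^jR\,d\nu$ if $p\in\Sigma$. Put
\[
\Delta(T)=\re\sum_{n\le T}\frac{\eta(n)\bar\chi(n)}n\log\frac Tn .
\]
Dividing \eqref{ineq} by $2\ell$ and using \eqref{small}, we find that, as $T\to\infty$,
\begin{equation}\label{ineq2}
\sum_{p\in\Sigma}\Big(\int\re H_p(z_p)\,R\,d\nu-\re H_p(w_p)\Big)\le\frac{C_1}2-\frac{\Delta(T)}{\log T}+o(1).
\end{equation}

By \eqref{hyp2},
\[
\int_1^\infty\Delta(T)\frac{dT}{T^{1+\epsilon}}\ge-\frac{C_0}{\epsilon^2}=-C_0\int_1^\infty\log T\,\frac{dT}{T^{1+\epsilon}} .
\]
Letting $\epsilon\to0$ shows that $\limsup\Delta(T)/\log T\ge-C_0$. So the left side of \eqref{ineq2} is at most $C_2=C_1/2+C_0$. This constant depends on neither $\Sigma$ nor $R$.

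Now take $R$ to be a normalised product of Fej\'er kernels, centred at points of the circle where $\re H_p=A_p$. Since $\nu$ has a positive continuous density, letting the orders of the kernels tend to infinity gives
\[
\sum_{p\in\Sigma}\big(A_p-\re H_p(w_p)\big)\le C_2 .
\]
The harmonic function $A_p-\re H_p$ is non-negative in the disc, and $|w_p|\le2^{-1/2}$. Harnack's inequality therefore gives $A_p\le6(A_p-\re H_p(w_p))$. Hence $\sum_pA_p\le6C_2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{twisted}]
Since $H_p(0)=0$, the Borel--Carath\'eodory inequality gives $|H_p(z)|\le2A_p|z|/(1-|z|)$. For $\re(s)=1/2+\epsilon$ with $\epsilon>0$, it follows that
\begin{equation}\label{bc}
|H_p(p^{1/2-s})|\le\frac{2A_p}{\epsilon\log2}.
\end{equation}
So $H(s)=\sum_pH_p(p^{1/2-s})$ is holomorphic in $\re(s)>1/2$, and $\re H\le\sum_pA_p$ there. For $\re(s)>1$ we have
\[
H(s)=\sum_n\eta(n)n^{-s}=d\,\frac{L'}L(s)-\frac{F'}F(s).
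\]
The right side continues $H$ to a meromorphic function on $\C$ whose poles are simple.

Each $H_p$ is bounded on the disc. By \eqref{bc} and dominated convergence, $\epsilon H(\frac12+\epsilon+it)\to0$ as $\epsilon\to0$, for every real $t$. Thus $H$ has no pole on the critical line. By \eqref{phase},
\[
2\re H(\tfrac12+it)=\Omega_F(t)-d\Omega_L(t).
\]
By \eqref{stirling}, this is bounded and has a limit as $|t|\to\infty$.

The harmonic function $\sum_pA_p-\re H$ is non-negative and continuous on $\re(s)\ge1/2$, and it stays bounded as $s\to+\infty$. By the Herglotz representation, it is the Poisson integral of its boundary values. Hence $\re H(2+it)$ also has a limit as $|t|\to\infty$. Its mean value against $n^{it}$ is therefore zero for each $n\ge2$. That mean value is $\eta(n)/(2n^2)$, so $\eta=0$.

We now have $F'/F=dL'/L$. Taking residues at a trivial zero of $L$ shows that $d$ is an integer, and so $F=L^d$.
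\end{proof}

Let $F$ be as in Theorem \ref{main}, with $d_F\le m$. Then $d_F>0$ by \cite{CG}. As $-F'/F(\sigma)=m/(\sigma-1)+O(1)$, the hypothesis \eqref{hyp} holds with $\chi=1$ and $\tau=0$. Hence $F=\zeta^{d_F}$, and $d_F=m$. It remains to treat $d_F>m$.

\section{The $m$-th root of $F$ on the critical line}\label{secroot}

From now on $F$ is as in Theorem \ref{main}, with $d_F=m+\delta$ and $0<\delta\le1/2$. We use the notation of Section \ref{secmv} with $\chi=1$, and put
\[
\lambda=d_F/m,\qquad\psi=\vartheta_F-m\vartheta_\zeta .
\]

\begin{lemma}\label{chirp}
Let $j\ge1$ be a fixed integer. If $j\delta<1$, then
\[
\langle r^{-it}e^{-2ij\psi}\rangle\ll T^{-j\delta/2}r^{-1/2}\qquad(T^{-1}\le r\le T).
\]
If $j\delta\ge1$, then $\langle r^{-it}e^{-2ij\psi}\rangle\ll_r1/\ell$ for each fixed $r>0$.
\end{lemma}

\begin{proof}
On the critical line, $|\zeta|^2=e^{2i\vartheta_\zeta}\zeta^2$. By \eqref{afe}, we may replace $\zeta^2$ by a sum of terms $n^{-1/2-it}$ with $n\ll T^2$, whose coefficients are bounded by a multiple of the divisor function. The $n$-th term has phase
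\[
\phi(t)=2\vartheta_\zeta(t)-2j\psi(t)-t\log(nr).
\]
On $[T/2,3T]$, the expansion \eqref{stirling} gives
\[
\phi'=\log\frac{T^{1-j\delta}}{nr}+O(1),\qquad\phi''=\frac{1-j\delta}t+O(T^{-2}),\qquad\phi^{(k)}\ll T^{1-k}\quad(k\ge2).
\]
Repeated integration by parts shows that the term is negligible unless $nr\asymp T^{1-j\delta}$.

If $j\delta<1$, each remaining integral $\int e^{i\phi}W^2\,dt$ is $O(T^{1/2})$ by the second derivative test. Summing over $n$ gives the first bound. If $j\delta\ge1$, only $O_r(1)$ terms remain, and each integral is $O(T)$.
\end{proof}

By RH, the Dirichlet series $G(s)=\exp(m^{-1}\log F(s))=\sum_ng(n)n^{-s}$ continues holomorphically to $\re(s)>1/2$, except for a simple pole at $1$. It extends continuously to the critical line.

For a sequence $f$ of polynomial growth, put
\[
K_f(u)=(2\pi N)^{-1/2}\sum_nf(n)n^{-1/2}\,\widehat W(ne^{-u}).
\]
The zero of $W$ at $-i/2$ cancels the pole of $G$. So moving the contour to $\im t=-3/2$ shows that
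\begin{equation}\label{FT}
K_g(u)=(2\pi N)^{-1/2}\int_\R G(\tfrac12+it)W(t)e^{iut}\,dt .
\end{equation}
The same formula holds for the product of $\zeta$ and a Dirichlet polynomial in place of $G$.

\begin{lemma}\label{freq}
We have
\[
\int_\R u\,|K_g(u)|^2\,du\le\Big(\frac{\lambda\ell}2+O(1)\Big)\int_\R|K_g(u)|^2\,du+O(T^{-1}).
\]
\end{lemma}

\begin{proof}
The function $\Xi(s)=(s(1-s))^m\Phi(s)$ is entire of order $1$. Hadamard's product and the functional equation give $\re\Xi'/\Xi(s)=\sum_\rho\re(s-\rho)^{-1}$. By RH this is non-negative for $\re(s)>1/2$. Stirling's formula then gives, for $0<\epsilon\le1/4$,
\[
|G(\tfrac12+\epsilon+it)|^2\ge|G(\tfrac12+it)|^2\big(1-\epsilon\lambda\log(|t|+2)-C\epsilon\big).
\]

By \eqref{FT}, a shift of the contour and Plancherel's theorem,
\[
I(\epsilon):=\int|K_g(u)|^2e^{-2\epsilon u}\,du=\frac1N\int|G(\tfrac12+\epsilon+it)|^2\,|W(t-i\epsilon)|^2\,dt .
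\]
The factor $|W(t-i\epsilon)|^2$ is even in $\epsilon$, so it equals $W(t)^2+O_T(\epsilon^2e^{-|t|})$. Hence
\[
\frac{I(0)-I(\epsilon)}\epsilon\le\frac1N\int|G(\tfrac12+it)|^2W^2\big(\lambda\log(|t|+2)+C\big)\,dt+O_T(\epsilon).
\]
As $\epsilon\to0$, the left side tends to $2\int u|K_g|^2du$ by monotone convergence. On the right, the range $|t|>3T$ is negligible. The lemma follows.
\end{proof}

For $w\in\C$, let $D(w)$ be the squared distance from $w$ to the set $\{x\in\C:x^m\in\R\}$. This set is a union of $m$ lines through the origin.

\begin{proposition}\label{close}
Fix $0<\varepsilon<1/100$, and let $T$ be large in terms of $F$ and $\varepsilon$. Let $E=\sum_ke(k)k^{-1/2}z^k$ be a polynomial, and put $f=1*e$ and $\M=\int|E|^2d\nu$. Suppose that
\[
\sum_k|e(k)|\le T^\varepsilon,\qquad \M\ge T^{-\varepsilon},\qquad\langle|E|^2\rangle\le(1+\varepsilon)\M,
\]
and that $\sum_{n\le T}|g(n)-f(n)|^2/n\le\varepsilon^2\M\ell$. Then
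\[
\big\langle D(e^{i\psi/m}E)\big\rangle\le\Big(\frac\delta{m-\delta}+O(\sqrt\varepsilon)\Big)\M,
\]
with an absolute implied constant.
\end{proposition}

\begin{proof}
On the critical line, $(e^{i\vartheta_F/m}G)^m$ and $e^{i\vartheta_\zeta}\zeta$ are real, by \eqref{phase}. Hence $|G-\zeta E|^2\ge|\zeta|^2D(e^{i\psi/m}E)$. By Plancherel's theorem,
\begin{equation}\label{lock}
\ell\,\big\langle D(e^{i\psi/m}E)\big\rangle\le\int|K_g-K_f|^2\,du .
\end{equation}

Let $u_0=\log(\lfloor T^{1-\varepsilon}\rfloor+\frac12)$. In the range $u\le u_0$, the bound \eqref{What} lets us restrict the $n$-th term of $K_g$ or $K_f$ to $|u-\log n|\le T^{-1+\varepsilon/2}$. The error is negligible, even against the weight $1+|u|$. These intervals are disjoint. The $n$-th one contributes $|g(n)|^2/n$ to $\int|K_g|^2$, and similarly for $f$ and $g-f$. In particular,
\begin{equation}\label{low}
\int_{u\le u_0}|K_g-K_f|^2\,du\le2\varepsilon^2\M\ell .
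\end{equation}

We have $\M=\sum_{k,k'}e(k)\overline{e(k')}/[k,k']$, and so $\sum_{n\le x}|f(n)|^2=\M x+O(T^{2\varepsilon})$. It follows that
\[
\int_{4\varepsilon\ell}^{u_0}|K_f|^2du=(1+O(\varepsilon))\M\ell,\qquad\int_{4\varepsilon\ell}^{u_0}u|K_f|^2du=(\tfrac12+O(\varepsilon))\M\ell^2 .
\]
But $\int_\R|K_f|^2du=\ell\langle|E|^2\rangle\le(1+\varepsilon)\M\ell$. So the mass of $|K_f|^2$ outside $[4\varepsilon\ell,u_0]$ is $O(\varepsilon\M\ell)$. Together with \eqref{low} and the Cauchy--Schwarz inequality, this gives
\[
\int_{u\le u_0}\Big(\frac{\lambda\ell}2-u\Big)|K_g|^2\,du=\Big(\frac{\lambda-1}2+O(\varepsilon)\Big)\M\ell^2 .
\]

For $u>u_0$ we have $u-\lambda\ell/2\ge(1-\lambda/2-2\varepsilon)\ell$, and $\lambda\le3/2$. Lemma \ref{freq} therefore yields
\[
\int_{u>u_0}|K_g|^2\,du\le\Big(\frac{\lambda-1}{2-\lambda}+O(\varepsilon)\Big)\M\ell .
\]
Here $(\lambda-1)/(2-\lambda)=\delta/(m-\delta)$. The result follows from \eqref{lock}, \eqref{low} and the triangle inequality on the range $u>u_0$.
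\end{proof}

\section{The gap in the degree: proofs of Theorems \ref{main} and \ref{explicit}}\label{secgap}

We keep the assumptions of Section \ref{secroot}. Put
\[
B_p(z)=\sum_{j\ge1}\Big(\frac{b(p^j)}m-\frac1j\Big)p^{-j/2}z^j,\qquad Y_p=e^{B_p},
\]
so that $\sum_jg(p^j)p^{-j/2}z^j=Y_p(z)/(1-z/\sqrt p)$. Each $B_p$ is holomorphic on a neighbourhood of the closed unit disc.

By (S5), we have $b(p^j)\ll_{j,\epsilon}p^\epsilon$. We use this for bounded $j$, and (S4) for large $j$. It follows that there is a $y=y(F)\ge2$ such that, for $p>y$, the function $B_p$ is holomorphic on $|z|\le2$ and
\begin{equation}\label{beta}
\beta_p:=\max_{|z|\le2}|B_p(z)|\le\min\Big(1,\ \frac{2|a(p)-m|}{m\sqrt p}+O(p^{-3/4})\Big).
\end{equation}

\begin{lemma}\label{approx}
Let $y\le P\le T$ and $Y=\prod_{p\le P}Y_p(z_p)$. Let $E_1$ be a polynomial in the $z_p$ with $p\le P$. Suppose that, for some $\varepsilon_1\le1/4$,
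\[
\sum_{P<p\le T}\beta_p^2\le\varepsilon_1,\qquad\int|E_1-Y|^2d\nu\le\varepsilon_1\int|Y|^2d\nu .
\]
Put $c=\prod_{P<p\le T}Y_p(p^{-1/2})$ and $E=cE_1$. Then, with $f$ and $\M$ as in Proposition \ref{close},
\[
\sum_{n\le T}\frac{|g(n)-f(n)|^2}n\ll\varepsilon_1\M\ell,
\]
with an absolute constant. Moreover $|c|^{\pm1}\le\ell^{O(1)}$ and $\M\ge\ell^{-O(1)}$.
\end{lemma}

\begin{proof}
Let $Y'=\prod_{P<p\le T}Y_p(z_p)$. The density of $\nu_p$ is $(1-1/p)|1-z/\sqrt p|^{-2}$. By Parseval's identity, the sum in question is at most
\[
\prod_{p\le T}(1-1/p)^{-1}\int|YY'-cE_1|^2\,d\nu .
\]
The product is $O(\ell)$. Under $\nu$ the $Y_p$ are independent, with means $Y_p(p^{-1/2})$. For $p>y$ these means have modulus at least $e^{-1}$, and the variances are $O(\beta_p^2)$. Thus $\int|Y'-c|^2d\nu\ll\varepsilon_1|c|^2$. Writing $YY'-cE_1=Y(Y'-c)+c(Y-E_1)$ gives the first assertion.

By Schwarz's lemma, $\big|\log|c|\big|\le\sum_{P<p\le T}\beta_pp^{-1/2}\ll\sqrt{\log\ell}$. Finally, Parseval's identity gives $\int|Y|^2d\nu\ge\prod_{p\le P}(1-1/p)\gg1/\ell$.
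\end{proof}

\begin{proof}[Proof of Theorem \ref{explicit}]
The case $d_F\le m$ was settled in Section \ref{seceq}. As $ms_m/(1+s_m)<1/2$, we may assume that $0<\delta\le1/2$.

By \eqref{beta}, the series $\sum_p\beta_p^2$ converges. Given $\varepsilon>0$, we can therefore choose $P$ and $E_1$, independent of $T$, so that Lemma \ref{approx} applies with $\varepsilon_1$ a small multiple of $\varepsilon^2$. By Lemma \ref{mv}, $\langle|E|^2\rangle\sim\M$. So Proposition \ref{close} applies for all large $T$.

Consider the point $((p^{-it})_{p\le P},\ \psi(t)\bmod\pi)$. By Lemmas \ref{mv} and \ref{chirp} and Weyl's criterion, its distribution under $\langle\,\cdot\,\rangle$ tends to the product of $\nu$ and the uniform measure. For every $w\in\C$,
\[
\frac1\pi\int_0^\pi D(e^{ix/m}w)\,dx=|w|^2\,\frac m\pi\int_{-\pi/2m}^{\pi/2m}\sin^2x\,dx=s_m|w|^2 .
\]
Let $T\to\infty$ along a sequence on which $c/|c|$ converges. Then $\langle D(e^{i\psi/m}E)\rangle\sim s_m\M$. Hence $s_m\le\delta/(m-\delta)+O(\sqrt\varepsilon)$. Letting $\varepsilon\to0$ proves the theorem.
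\end{proof}

The pole of $F$ and \eqref{powers} give $\re\sum_pa(p)p^{-1-\epsilon}=m\log(1/\epsilon)+O(1)$. Whatever the degree, it follows that
\begin{equation}\label{var}
\sum_p\frac{|a(p)-m|^2}{p^{1+\epsilon}}=\sum_p\frac{|a(p)|^2}{p^{1+\epsilon}}-m^2\log\frac1\epsilon+O(1).
\end{equation}

\begin{proof}[Proof of Corollary \ref{conjA}]
Suppose that $m<d_F<\sqrt{m^2+1}$. By \cite{KP2}, we must have $m\ge2$. Lemma \ref{ms} and \eqref{var} give $m^2\le n_F\le d_F^2$. Hence $n_F=m^2$, and $\sum_p|a(p)-m|^2/p<\infty$.

For $m\ge2$ we have
\[
s_m\ge\frac{\pi^2}{12m^2}\Big(1-\frac{\pi^2}{20m^2}\Big)\ge\frac1{2m^2-1}.
\]
So Theorem \ref{explicit} gives $d_F\ge m+1/(2m)>\sqrt{m^2+1}$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We must reach a contradiction when $\delta>0$ is small in terms of $m$ alone. In this proof, $o(1)$ denotes a quantity which, for $T$ large in terms of $F$, is bounded by a function of $\delta$ and $m$ that tends to $0$ with $\delta$.

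\smallskip\noindent\emph{Step 1: the choice of $T$.}
Put $\Theta(x)=\sum_{y<p\le x}\beta_p^2$. We have $(d_F^2-m^2)/m^2\le3\delta$. Lemma \ref{ms}, \eqref{beta} and \eqref{var}, with $\epsilon=1/\log x$, give
\[
\Theta(x)\le72\,\delta\log\log x+O_F(1).
\]
So $\Theta(x)-100\,\delta\log\log x\to-\infty$. There are therefore arbitrarily large $T$ at which this function is within $\delta$ of its infimum on $[2,T]$. For such $T$,
\begin{equation}\label{regular}
\Theta(T)-\Theta(x)\le100\,\delta\Big(1+\log\frac{\log T}{\log x}\Big)\qquad(2\le x\le T).
\end{equation}
We use only these values of $T$.

Let $P=T^{\delta^2}$. For $j\ge1$, let $\mathcal P_j$ be the set of primes $p>y$ with $P^{2^{-j}}<p\le P^{2^{1-j}}$. For small $\delta$, the bound \eqref{regular} and Mertens' theorem give
\begin{equation}\label{blocks}
\sum_{P<p\le T}\beta_p^2=o(1),\qquad\sum_{p\in\mathcal P_j}\beta_p^2\le j,\qquad\sum_{p\in\mathcal P_j}\frac1p\ll1 .
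\end{equation}

\smallskip\noindent\emph{Step 2: polynomial approximation.}
Let $Y=\prod_{p\le P}Y_p$. Let $\nu^*$ be the probability measure proportional to $|Y|^2\nu$, and write $\|\cdot\|_k$ for the norm of $L^k(\nu^*)$. This is a product measure. For $p>y$, its $p$-th factor has density $1+O(\beta_p+p^{-1/2})$ with respect to Haar measure.

Write $B_p^*(z)=\overline{B_p(\bar z)}$. For $|\xi|\le2$ and $p>y$, the variables $B_p(\xi z_p)$ and $B_p^*(\xi\bar z_p)$ are bounded by $\beta_p$ and have Haar mean $0$. Their $\nu^*$-means are thus $O(\beta_p^2+1/p)$. Let $\Psi_j(\xi)$ be either of
\[
\exp\sum_{p\in\mathcal P_j}B_p(\xi z_p),\qquad\exp\sum_{p\in\mathcal P_j}\big(B_p(\xi z_p)-B_p^*(\xi\bar z_p)\big).
\]
By independence and \eqref{blocks}, we have $\|\Psi_j(\xi)^{\pm1}\|_k\le e^{C_kj}$ for $|\xi|\le2$, where $C_k$ depends only on $k$. The same bound holds for Haar measure.

Let $J=\lceil\delta^{-1/2}\rceil$. Let $\Psi_j^\flat$ be the value at $\xi=1$ of the Taylor polynomial of $\Psi_j$ of degree $Jj$. Cauchy's formula on $|\xi|=2$ and H\"older's inequality give
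\[
\|\Psi_j^\flat/\Psi_j(1)-1\|_k\le2^{-Jj}e^{2C_{2k}j}.
\]
We also approximate $\prod_{p\le y}Y_p$ by a fixed polynomial, and $\prod_{p\le y}Y_p/\overline{Y_p}$ by a fixed trigonometric polynomial. We do both with uniform relative error at most $\delta$.

Independent variables $x_j$ satisfy $\|\prod(1+x_j)-1\|_k\le\prod(1+\|x_j\|_k)-1$. Multiplying the approximations therefore gives a polynomial $E_1$ and a trigonometric polynomial $U$ such that, for each fixed $k$,
\begin{equation}\label{polys}
\|E_1/Y-1\|_k=o(1),\qquad\|U-Y/\overline Y\|_k=o(1).
\end{equation}
Every monomial $z^{a/b}$ in $E_1$ or $U$, with $a/b$ in lowest terms, satisfies
\[
ab\ll_F\prod_jP^{2^{1-j}Jj}\le P^{4J}\le T^{8\delta^{3/2}}.
\]
There are $O(\log\ell)$ non-empty blocks. So the bounds for Haar measure show that all coefficients of $E_1$ and $U$ are at most $\exp(O(\log^2\ell))$ in modulus.

Define $E=cE_1$ and $\M$ as in Lemma \ref{approx}. By \eqref{blocks} and \eqref{polys}, that lemma applies with $\varepsilon_1=o(1)$.

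\smallskip\noindent\emph{Step 3: from the torus to the critical line.}
Let $\phi_p$ be the derivative at $x=0$ of the logarithm of the Poisson kernel of the point $p^{-1/2-x}$. Then $\phi_p\ll p^{-1/2}\log p$, and
\[
\int z_p^j\phi_p\,d\nu_p=-|j|\,p^{-|j|/2}\log p\qquad(j\in\mathbb Z).
\]
Let $R$ be a product of $O_m(1)$ factors chosen from $E,\overline E,U,\overline U$. For small $\delta$, we may apply \eqref{selberg} to each of its monomials. This gives
\[
\langle R\rangle=\int R\varrho\,d\nu+O(T^{-c_0/2}),\qquad\varrho=1+\frac1\ell\Big(c_T+\sum_{p\le P}\phi_p\Big),
\]
where $c_T$ is a bounded constant independent of $R$.

For $p>y$, the $p$-th factor of $\nu^*$ has density $1+O(\beta_p)$ with respect to $\nu_p$. So the $\nu^*$-mean of $\phi_p$ is $O(\beta_pp^{-1/2}\log p)$. By \eqref{blocks}, these means add up to $O(\sum_j2^{-j}\sqrt j\log P)=O(\log P)$. The variances add up to $O(\log^2P)$. Hence $\|\varrho-1\|_2\ll\delta^2$. With \eqref{polys} and H\"older's inequality, we obtain
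\begin{equation}\label{transfer}
\langle|E|^2\rangle=(1+o(1))\M,\qquad\big\langle(1+|U|^2)^m|\overline EU-E|^2\big\rangle=o(1)\M .
\end{equation}
All the hypotheses of Proposition \ref{close} now hold with some $\varepsilon=o(1)$. Thus
\begin{equation}\label{upper}
\big\langle D(e^{i\psi/m}E)\big\rangle=o(1)\M .
\end{equation}
Also, Lemma \ref{chirp}, applied to each monomial, gives
\begin{equation}\label{osc}
\big\langle|E|^2U^me^{2i\psi}\big\rangle\ll T^{-\delta/2+O_m(\delta^{3/2})}=o(1)\M .
\end{equation}

\smallskip\noindent\emph{Step 4: the contradiction.}
Since $|\sin mx|\le m|\sin x|$, we have $|w|\,|(w/\bar w)^m-1|\le2m\sqrt{D(w)}$ for $w\ne0$. For any $u\in\C$ we also have
\[
|w|\,|u^m-(w/\bar w)^m|\le m\max(1,|u|)^{m-1}|\bar wu-w| .
\]
Combining these, we get for all $w,u\in\C$
\begin{align*}
|w|^2(1-2\re u^m)&\le|w|^2|u^m-1|^2\\
&\le8m^2D(w)+2m^2(1+|u|^2)^m|\bar wu-w|^2 .
\end{align*}
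Take $w=e^{i\psi/m}E$ and $u=e^{2i\psi/m}U$, and apply $\langle\,\cdot\,\rangle$. By \eqref{transfer} and \eqref{osc}, the left side has mean $(1+o(1))\M$. By \eqref{transfer} and \eqref{upper}, the right side has mean $o(1)\M$. This is impossible once $\delta$ is less than a constant $c_m>0$.
\end{proof}

\end{document}
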